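# Selberg zeta functions of higher rank via the Poincaré–Hopf theorem

Claude

*Autonomous unpublished manuscript*

We give a short proof of the main theorem of Deitmar's *Selberg zeta functions for spaces of higher rank* [D, Theorem 5.1.1]: the meromorphic continuation of the generalized Selberg zeta function, the formula for its divisor, and the location of its zeros and poles. No result of [D] is used.

## 1. Statement and background

Let $G$ be a connected semisimple Lie group with finite center, $K$ a maximal compact subgroup, and $\theta$ the Cartan involution. Let $AB$ be a $\theta$-stable Cartan subgroup with split part $A\cong\mathbb R$ and compact part $B\subset K$. Let $P=MAN$ be a corresponding parabolic subgroup. Put
$$L=MA,\qquad K_M=K\cap M,\qquad \mathfrak m=\mathfrak k_M\oplus\mathfrak p_M,\qquad Y=M/K_M .$$
The dimension $n$ of $Y$ is even, because $M$ has a compact Cartan subgroup.

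Let $H_1\in\mathfrak a$ be the unit vector for which $a_t=\exp tH_1$ contracts $\mathfrak n$ when $t>0$. Put $A^-=\{a_t:t>0\}$ and $\rho=-\frac12\operatorname{tr}(\operatorname{ad}H_1|\mathfrak n)$. The Casimir operators of $G$ and $M$ are $C$ and $C_M$.

Let $\Gamma\subset G$ be a neat cocompact lattice. We use only that $\Gamma$ is torsion free and that no $\operatorname{Ad}\gamma$ has a nontrivial root of unity as an eigenvalue. Let $\omega$ and $\tau$ be finite-dimensional unitary representations of $\Gamma$ and $K_M$. Let $N_\omega(\pi)$ be the multiplicity of $\pi\in\hat G$ in $L^2(\Gamma\backslash G,\omega)$.

Let $\mathcal E$ be the set of conjugacy classes $[\gamma]$ of $\Gamma$ such that $\gamma$ is $G$-conjugate to some $a_{\ell_\gamma}b_\gamma\in A^-B$. Put $X_\gamma=\Gamma_\gamma\backslash G_\gamma/K_\gamma$, where $\Gamma_\gamma,G_\gamma$ are centralizers and $K_\gamma\subset G_\gamma$ is maximal compact. Put $\chi_\gamma=\chi(A_\gamma\backslash X_\gamma)$, where $A_\gamma$ is the corresponding conjugate of $A$. Define
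$$Z(s)=\prod_{\substack{[\gamma]\in\mathcal E\\ \text{primitive}}}\ \prod_{j\ge0}\det\Big(1-e^{-s\ell_\gamma}\,\omega(\gamma)\otimes\tau(b_\gamma)\otimes S^j(a_{\ell_\gamma}b_\gamma|\mathfrak n)\Big)^{\chi_\gamma}.$$

For a Harish-Chandra module $\xi$ of $M$, and for $\pi\in\hat G$ and $z\in\mathbb C$, put
$$\operatorname{ind}\xi=\sum_p(-1)^p\dim(\xi\otimes\wedge^p\mathfrak p_M\otimes V_\tau)^{K_M},\qquad
\mu_\pi(z)=\sum_q(-1)^{q+\dim N}\operatorname{ind}H^q(\mathfrak n,\pi_K)^z .$$
The superscript $z$ denotes the generalized $z$-eigenspace of $H_1$.

> **Theorem.** The product $Z(s)$ converges absolutely for $\operatorname{Re}s\gg0$ and extends meromorphically to $\mathbb C$. Its order at $z$ is the finite sum
> $$\mu(z)=\sum_{\pi\in\hat G} N_\omega(\pi)\mu_\pi(z).$$
> All zeros and poles of $Z(s+\rho)$ lie in $\mathbb R\cup i\mathbb R$.

In [D] it is also assumed that $M$ preserves the orientation of $Y$ or that $\tau$ is a restriction from $M$. We need neither assumption.

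The statement in [D] prints the dual $V_{\breve\tau}$ in the order formula, whereas its proof ends with $V_\tau$. The latter matches the product as defined. For compact $M$ this reflects the identity $\int_M\operatorname{tr}\xi\,\operatorname{tr}\tau=\dim(\xi\otimes\tau)^M$.

### Previous work

Real rank one is due to Selberg, Gangolli and Wakayama, with later treatments by Fried, Bunke–Olbrich and Juhl. Moscovici–Stanton treated higher-rank cases connected with torsion. Shen (2018) treated such cases in fundamental rank one using Bismut's orbital integral formula. The methods of Giulietti–Liverani–Pollicott and Dyatlov–Zworski require an Anosov flow, which is absent when $M$ is noncompact.

The only proof I know in the generality above is Deitmar's ([D]; see also [D1], [D2]). Orbital integrals of the kind it needs can now also be computed by Bismut's hypoelliptic Laplacian or by equivariant index theory (Hochs–Wang). Both are substantial theories. Attributions and references here are from memory.

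### What is new

We keep Deitmar's plan of descending to $MA$ and applying the Hecht–Schmid character formula. We replace the two long parts of his proof.

1. **Orbital integrals.** Chapter 2 and §4.2 of [D] use spin covers, Harish-Chandra's Fourier inversion and limit formulas, discrete series characters, reductions for disconnected groups, and a comparison of explicit constants. Proposition 3 evaluates the product of volume and orbital integral in one step, by counting the zeros of a vector field. It needs no harmonic analysis, index theorem or heat kernel estimate.

2. **Continuation.** Chapter 3 and §5.1 of [D] extend the trace formula to finitely differentiable functions of noncompact support and construct a delicate function of that kind. We use only $C_c^\infty$ test functions and one Laplace transform.

## 2. Results quoted

Besides textbook differential geometry, we use four results. Only (A) involves $\Gamma$.

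**(A) The trace formula.** For $\Psi\in C_c^\infty(G)$, with absolute convergence,
$$\sum_\pi N_\omega(\pi)\operatorname{tr}\pi(\Psi)=\sum_{[\gamma]}\operatorname{tr}\omega(\gamma)\int_{\Gamma_\gamma\backslash G}\Psi(g^{-1}\gamma g)\,dg .$$

**(B) $\mathfrak n$-cohomology**, also quoted in [D]. For $\pi\in\hat G$, each $H^q(\mathfrak n,\pi_K)$ is a Harish-Chandra module of $L$. If $x\in L$ is regular in $G$ and its eigenvalues on $\mathfrak n$ have modulus $<1$, then the characters satisfy
$$\Theta_\pi(x)\det(1-x|\bar{\mathfrak n})=\sum_q(-1)^q\,\Theta_{H^q(\mathfrak n,\pi_K)}(x).$$
This is the formula of [HS], rewritten using $H_q\cong H^{\dim N-q}\otimes\wedge^{\rm top}\mathfrak n$.

Moreover [CO], an element of the center $\mathcal Z(\mathfrak g)$ of $U(\mathfrak g)$ acts on $H^q(\mathfrak n,\pi_K)$ as the element of $\mathcal Z(\mathfrak l)$ congruent to it modulo $U(\mathfrak g)\mathfrak n$. For $C$ this element is $C_M+H_1^2-2\rho H_1$.

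**(C) Lowest $K$-types** [V]. For every bounded set of infinitesimal characters there is a finite subset of $\hat K$ that meets the $K$-types of each $\pi\in\hat G$ with infinitesimal character in that set. We use this only for local finiteness of the divisor.

**(D) Finite propagation speed** ([Ch]; [T, Ch. IV]). On a complete Riemannian manifold, let $\mathcal D$ be $\lambda>0$ times a Dirac operator, plus a smooth symmetric term of order zero. Then $\mathcal D$ is essentially self-adjoint and $e^{it\mathcal D}$ propagates at speed at most $\lambda$.

If $\hat h$ is smooth and supported in $[-1,1]$, then $h(\mathcal D)$ has a smooth kernel, which vanishes for $d(y',y)>\lambda$. Its value at $(y',y)$ depends only on the data in the ball of radius $2\lambda$ about $y$. It depends smoothly on parameters when those data do, by smooth dependence for symmetric hyperbolic systems and elliptic regularity.

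## 3. Centralizers

Let $\alpha$ be the least positive eigenvalue of $\operatorname{ad}H_1$. Let $\Omega\subset L$ consist of the $a_tm$ with $t>0$ such that every eigenvalue $\lambda$ of $\operatorname{Ad}m$ on $\mathfrak g$ satisfies $\big|\log|\lambda|\big|<\alpha t/2$. This set is open, is invariant under $L$-conjugation, and contains $A^-K_M$.

For $x\in\Omega$, the eigenvalues on $\mathfrak n$ are strictly smaller in modulus than those on $\mathfrak l$, and these are strictly smaller than those on $\bar{\mathfrak n}$. So an element conjugating one point of $\Omega$ to another normalizes both $\mathfrak n$ and $\bar{\mathfrak n}$. As observed in [D], this gives
$$x\in\Omega,\quad gxg^{-1}\in\Omega\quad\Longrightarrow\quad g\in P\cap\bar P=L.\tag{1}$$

Suppose $\gamma\in\Gamma$ is conjugate into $\Omega$. When studying it, we conjugate $\Gamma$ so that $\gamma=a_tm\in\Omega$. Then $\Gamma_\gamma\subset L$ acts freely and properly on $L/K_M=A\times Y$, and it acts on $Y$ through $M$. If $m$ fixes a point of $Y$, we also arrange that $m=b\in K_M$.

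In that case let $\mathfrak m_b=\mathfrak k_b\oplus\mathfrak p_b$ be the fixed algebra of $b$. The fixed set of $b$ in $Y$ is $Y^b=\exp(\mathfrak p_b)K_M$.

**Lemma 1.**

(a) The function $d(y,my)$ is proper on $\Gamma_\gamma\backslash(A\times Y)$.

(b) Let $m=b\in K_M$. Then $\gamma$ is a positive power of a unique primitive $\gamma_0$, and $\gamma_0\in A^-K_M$. Every point of $Y^b$ has stabilizer $\langle\gamma_0\rangle$ in $\Gamma_\gamma$. The quotient $F_\gamma=\Gamma_\gamma\backslash Y^b$ is a closed manifold, and $F_\gamma=F_{\gamma_0}$.

(c) If $\chi(F_\gamma)\ne0$, then $[\gamma]\in\mathcal E$.

*Proof.* (a) Write $G=\Gamma Q$ with $Q$ compact. Suppose $g\in\sigma Q$ with $\sigma\in\Gamma$, and $g^{-1}\gamma g$ lies in a compact set $Q'$. Then $\sigma^{-1}\gamma\sigma$ lies in the finite set $\Gamma\cap QQ'Q^{-1}$, which leaves finitely many cosets $\Gamma_\gamma\sigma$. Hence $g\mapsto g^{-1}\gamma g$ is proper on $\Gamma_\gamma\backslash G$, and so on its closed subset $\Gamma_\gamma\backslash L$.

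(b) Suppose $\sigma\in\Gamma$ and $\sigma^j=\gamma$ with $j\geq 1$. Then $\sigma=a_{t/j}m'$ with $m'^j=b$. The element $m'$ has a finite orbit in $Y$, hence a fixed point, which lies in $Y^b$. On $\mathfrak m_b$ the map $\operatorname{Ad}\sigma$ has finite order, so it is trivial by neatness. Thus $m'$ commutes with a group transitive on $Y^b$, and its fixed set is exactly $Y^b$. In particular $m'\in K_M$.

The stabilizer of $y\in Y^b$ is a discrete torsion-free subgroup of $A\times(\text{compact})$ containing $\gamma$. It is therefore infinite cyclic and generated by a root $\gamma_0$ of $\gamma$. We have just shown that it contains every root of $\gamma$. So it is independent of $y$, and $\gamma_0$ is the unique primitive root.

Uniqueness gives $\Gamma_\gamma=\Gamma_{\gamma_0}$, whence $F_\gamma=F_{\gamma_0}$. The free action of $\Gamma_\gamma/\langle\gamma_0\rangle$ on $Y^b$ is proper, since each coset has a representative whose $A$-part lies in a fixed compact interval. It is cocompact by (a).

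(c) The curvature of $Y^b$ takes values in $\operatorname{ad}\mathfrak k_b|_{\mathfrak p_b}$. If $\chi(F_\gamma)\neq0$, the Gauss–Bonnet theorem shows that the Pfaffian is not identically zero on this space. So some element of $\mathfrak k_b$ acts invertibly on $\mathfrak p_b$.

Take a maximal abelian $\mathfrak t\subset\mathfrak k_b$ containing that element. Then $\mathfrak a\oplus\mathfrak t$ is a Cartan subalgebra of $\mathfrak g_\gamma=\mathfrak a\oplus\mathfrak m_b$. This algebra has full rank in $\mathfrak g$, because $\operatorname{Ad}\gamma$ is a semisimple inner automorphism. Hence $\mathfrak t$ is $K_M$-conjugate to $\operatorname{Lie}B$, and $b$ is conjugate into $B$. ∎

Since $G_\gamma/K_\gamma=A\times Y^b$, we have $F_\gamma=A_\gamma\backslash X_\gamma$. Let $\mathcal E'\supset\mathcal E$ be the set of classes conjugate into $A^-K_M$, and put $\chi_\gamma=\chi(F_\gamma)$ for these. By (c), replacing $\mathcal E$ by $\mathcal E'$ does not change $Z$.

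## 4. A test function on $M$

Grade $W=\wedge\mathfrak p_M\otimes V_\tau$ by parity. Below, $\operatorname{str}$ is the supertrace and brackets are graded commutators. The homogeneous bundle defined by $W$ is $\wedge TY\otimes E$, where $E$ is defined by $\tau$.

The operators $c(v)=v\wedge{}-\iota_v$ and $\hat c(w)=w\wedge{}+\iota_w$ anticommute, and $\hat c(w)^2=|w|^2$. Using the canonical connection, put
$$D=\sum_i c(e_i)\nabla_{e_i}.$$
This operator is odd, symmetric and $M$-invariant. For trivial $E$ it is $d+d^*$.

Fix an even function $h_0$ with $h_0(0)=1$ and $\hat h_0\in C_c^\infty(-\frac13,\frac13)$. Put
$$h=3h_0^2-2h_0^3 .$$
View sections as functions $u:M\to W$ with $u(xk)=k^{-1}u(x)$. By (D),
$$h(\varepsilon D)u(x)=\int_M\kappa_\varepsilon(y)u(xy)\,dy,\qquad \kappa_\varepsilon(kyk')=k\,\kappa_\varepsilon(y)\,k'\quad(k,k'\in K_M),$$
where $\kappa_\varepsilon$ is smooth and supported on elements moving the base point by at most $\varepsilon$. We use Riemannian measure on $Y$ and $A$, and mass one on $K_M$. Define
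$$f_\varepsilon=\operatorname{str}\kappa_\varepsilon\in C_c^\infty(M).$$
This use of finite propagation follows [La] and [D].

**Lemma 2.** Let $\xi$ range over the irreducible Harish-Chandra modules of $M$.

(a) $\operatorname{tr}\xi(f_\varepsilon)=\operatorname{ind}\xi$.

(b) Those $\xi$ with $\operatorname{ind}\xi\neq0$ have only finitely many infinitesimal characters. Their Casimir eigenvalues lie in a finite set $\Sigma\subset\mathbb R$.

*Proof.* (a) Realize $\xi$ on a Hilbert space. Identify $v\in(\xi\otimes W)^{K_M}$ with the $\xi$-valued section $x\mapsto\xi(x)v$. Invariant differential operators then act on this finite-dimensional space, and $D$ acts by an odd matrix $D_\xi$.

By uniqueness for the wave equation, $e^{itD}$ acts by $e^{itD_\xi}$. So $\int\xi(y)\otimes\kappa_\varepsilon(y)\,dy$, whose image lies in $(\xi\otimes W)^{K_M}$, acts there by $h(\varepsilon D_\xi)$. Thus $\operatorname{tr}\xi(f_\varepsilon)=\operatorname{str}h(\varepsilon D_\xi)$. Positive powers of an odd matrix have supertrace zero, and $h$ is entire with $h(0)=1$. This proves (a).

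(b) This is the argument of Parthasarathy and Huang–Pandžić [HP]. Both $D^2$ and $-C_M$ equal $\nabla^*\nabla$ up to order zero. Hence $R=D^2+C_M$ is given by a self-adjoint endomorphism of $W$, and it commutes with $D$. Let $\Sigma$ be its spectrum.

Splitting $W$ into eigenspaces, we may assume that $R$ is a scalar $r$. If $\operatorname{ind}\xi\ne0$, the odd matrix $D_\xi$ is not invertible. Therefore $\xi(C_M)=r$ and $D_\xi^2=0$, and $D_\xi$ has nonzero cohomology.

On invariant differential operators, $[D,\cdot\,]$ has square zero, since $D^2=r-C_M$ is central. Their principal symbols lie in $(S\mathfrak p_M\otimes\operatorname{End}W)^{K_M}$. As $n$ is even, $\operatorname{End}W$ is the tensor product of the Clifford algebra, identified with $\wedge\mathfrak p_M$, and its graded commutant. On symbols, $[D,\cdot\,]$ induces $[c(v),\cdot\,]=-2\iota_v$. This is the Koszul differential, which is exact in positive polynomial degree.

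By induction on the order, each $\zeta\in\mathcal Z(\mathfrak m)$ therefore acts as $\zeta_0+[D,Q]$, with $Q$ and $\zeta_0$ invariant and $\zeta_0$ of order zero. Passing to the cohomology of $D_\xi$ shows that $\xi(\zeta)$ is an eigenvalue of the fixed matrix $\zeta_0$. Since $\mathcal Z(\mathfrak m)$ is finitely generated, (b) follows. ∎

## 5. The orbital integrals

**Proposition 3.** Let $\gamma=a_tm\in\Gamma\cap\Omega$. For every $\varepsilon>0$,
$$\int_{\Gamma_\gamma\backslash L}f_\varepsilon(x^{-1}mx)\,dx=
\begin{cases}0&\text{if $m$ has no fixed point in $Y$,}\\ \ell_{\gamma_0}\,\chi_\gamma\operatorname{tr}\tau(b)&\text{if }m=b\in K_M.\end{cases}$$

The idea is Atiyah's observation [At] that a unit vector field gives an odd symmetry of the Euler operator, up to order zero. We make the symmetry exact. The integrand then vanishes identically away from the zeros of the field.

*Proof.* **Step 1: a trace.** Consider operators $T$ that commute with $\Gamma_\gamma$, hence with $m$, and have a smooth kernel supported within bounded distance of the diagonal. Put
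$$\operatorname{Str}T=\int_{\Gamma_\gamma\backslash(A\times Y)}\operatorname{str}(mT)(y,y)\,da\,dy .$$
The integrand has compact support by Lemma 1(a). The kernel of $m\,h(\varepsilon D)$ is $\kappa_\varepsilon(x^{-1}my)$, so the integral in the proposition is $I=\operatorname{Str}h(\varepsilon D)$.

For two such operators, $\operatorname{Str}[T',T]=0$ by Fubini's theorem on $\Gamma_\gamma\backslash(A\times Y\times Y)$. The same holds when $T'=\sum A^i\nabla_i+A^0$ is an invariant first-order operator. In that case the integrand is the divergence of the field with components $\operatorname{str}\big(A^i\,(mT)(y,y)\big)$, which has compact support on the quotient.

**Step 2: deformation.** Let $\mathcal D$ run through a smooth one-parameter family of operators $\lambda D+\Phi$, with $\lambda>0$ and $\Phi$ an odd symmetric $\Gamma_\gamma$-invariant endomorphism. We claim that $\operatorname{Str}h(\mathcal D)$ is constant.

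Put $T=h_0(\mathcal D)$ and $Q=q(\mathcal D)$, where $q(x)=(h_0(x)-h_0(x)^2)/x$. The function $q$ is odd, and (D) applies to it by the Paley–Wiener theorem. By Step 1, the derivative of $\operatorname{Str}(3T^2-2T^3)$ is
$$6\operatorname{Str}\big(\dot T(T-T^2)\big)=6\operatorname{Str}(\dot T\mathcal DQ).$$
Step 1 also gives $\operatorname{Str}(\mathcal D\dot TQ)=-\operatorname{Str}(\dot T\mathcal DQ)$. Differentiating $T\mathcal D=\mathcal DT$, we obtain
$$2\operatorname{Str}(\dot T\mathcal DQ)=\operatorname{Str}\big((\dot T\mathcal D-\mathcal D\dot T)Q\big)=\operatorname{Str}\big((\dot{\mathcal D}T-T\dot{\mathcal D})Q\big)=\operatorname{Str}[\dot{\mathcal D}Q,T]=0 .$$

In particular $I$ is independent of $\varepsilon$. If $m$ has no fixed point, then $d(y,my)$ has a positive minimum by Lemma 1(a). Taking $\varepsilon$ below that minimum gives $I=0$. From now on $m=b\in K_M$ and $d=\dim Y^b$.

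**Step 3: a vector field.** Choose a vector field on $F_\gamma$ whose derivative at each zero is the identity or an orthogonal reflection. To get one, modify a field with nondegenerate zeros near each zero, using that the components of $GL_d(\mathbb R)$ are distinguished by the sign of the determinant. Lift it to a field $v$ on $Y^b$.

Every point of $Y$ is uniquely $\exp_y\nu$ with $y\in Y^b$ and $\nu$ normal to $Y^b$. Define $V$ at that point as the parallel transport of $v(y)+\nu$. Then $V$ is $\Gamma_\gamma$-invariant and $|V|^2=|v(y)|^2+|\nu|^2$. At a zero $p$, its derivative $\Lambda_p$ is the identity or the reflection along a vector fixed by $b$. By the Poincaré–Hopf theorem,
$$\sum_{p\bmod\Gamma_\gamma}\det\Lambda_p=\chi_\gamma.\tag{2}$$

**Step 4: localization.** Fix a smooth function $\eta$ on $[0,\infty)$, constant near $0$, with $\eta(r)=1/r$ for $r\ge1$. For small $\delta>0$ put
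$$J=\eta(|V|/\delta)\,\hat c(V/\delta),\qquad J'=DJ+JD,\qquad \mathcal D_\delta=\delta\Big(D-\tfrac14(JJ'+J'J)\Big).$$
Since $\hat c$ anticommutes with $c$, the operator $J'$ has order zero. So $I=\operatorname{Str}h(\mathcal D_\delta)$ by Step 2.

Where $|V|>\delta$ we have $J^2=1$. There $JJ'=J'J$, and consequently $J\mathcal D_\delta=-\mathcal D_\delta J$.

Suppose this holds on the ball of radius $2\delta$ about $y$. Since $h$ is even and $J$ is $b$-invariant, (D) shows that $\big(b\,h(\mathcal D_\delta)\big)(y,y)$ commutes with the odd involution $J(y)$. Its supertrace is therefore zero. Thus the integrand is supported in disjoint balls of radius $O(\delta)$ about the zeros of $V$.

At a zero $p$, take normal coordinates $y=\exp_p(\delta w)$ and trivialize the bundles by radial parallel transport. Then $b$ acts linearly on $w$ and by a constant matrix on the fibres. Its trace on $E_p$ is $\operatorname{tr}\tau(b)$, by parallel transport along $Y^b$.

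On any fixed ball in $w$, the rescaled metric, the field $V/\delta$ and the operator $\mathcal D_\delta$ extend smoothly to $\delta=0$. Their limits are the Euclidean metric, the field $\Lambda_pw$, and $D^{\Lambda_p}\otimes1_{E_p}$. Here $D^\Lambda$ is the operator on $\mathbb R^n$ given by the recipe above with $V(w)=\Lambda w$, trivial $E$ and $\delta=1$. Put
$$e(\Lambda,b)=\int_{\mathbb R^n}\operatorname{str}\big(b\,h(D^\Lambda)\big)(w,w)\,dw .$$
This integrand also has compact support.

The stabilizer $\langle\gamma_0\rangle$ of $p$ translates $A$ by $\ell_{\gamma_0}$. Letting $\delta\to0$ and using (D), we get
$$I=\ell_{\gamma_0}\operatorname{tr}\tau(b)\sum_{p\bmod\Gamma_\gamma}e(\Lambda_p,b).\tag{3}$$

**Step 5: the local constant.** We have $e(-\Lambda,b)=e(\Lambda,b)$, since the recipe is even in $J$.

Let $\sigma$ be the reflection along a $b$-fixed unit vector $u$. The odd involution $\hat c(u)$ commutes with $b$. It conjugates the Euclidean $D$ to $-D$ and $\hat c(w)$ to $-\hat c(\sigma w)$. Hence it conjugates $D^{\rm id}$ to $-D^\sigma$, and
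$$e(\sigma,b)=-e(\mathrm{id},b).$$

To find $e(\mathrm{id},b)$, let $b\oplus1$ act on the sphere $S^n\subset\mathbb R^n\oplus\mathbb R$. Take $E$ trivial, and let $V$ be the gradient of the height function. It has two zeros, with derivatives $\pm\mathrm{id}$. Steps 1, 2 and 4 apply unchanged to $b$-invariant operators, with integration over $S^n$. They give $\operatorname{Str}h(D)=2e(\mathrm{id},b)$.

On the sphere the nonzero eigenspaces of $D^2$ cancel in the supertrace, and $\ker D=H^*(S^n)$. Therefore
$$2e(\mathrm{id},b)=1+(-1)^n\det b=1+(-1)^d .$$
By (2), the sum in (3) equals $\frac12(1+(-1)^d)\chi_\gamma$. This is $\chi_\gamma$, since a closed manifold of odd dimension has Euler characteristic zero. ∎

## 6. The Lefschetz formula

For $\varphi\in C_c^\infty(0,\infty)$ and $[\gamma]\in\mathcal E'$ put
$$\tilde\varphi(z)=\int\varphi(t)e^{zt}dt,\qquad u_\pi(\varphi)=\sum_z\mu_\pi(z)\tilde\varphi(z),\qquad
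c_\gamma=\frac{\ell_{\gamma_0}\chi_\gamma\operatorname{tr}\omega(\gamma)\operatorname{tr}\tau(b_\gamma)}{\det(1-a_{\ell_\gamma}b_\gamma|\mathfrak n)} .$$

**Proposition 4.** We have
$$\sum_\pi N_\omega(\pi)\,u_\pi(\varphi)=\sum_{[\gamma]\in\mathcal E'}c_\gamma\,\varphi(\ell_\gamma),\tag{4}$$
$$\sum_\pi N_\omega(\pi)\,|\pi(C)|^j\,|u_\pi(\varphi)|<\infty\quad\text{for all integers }j\ge0,\tag{5}$$
$$\sum_{[\gamma]\in\mathcal E',\ \ell_\gamma\le T}\ell_{\gamma_0}|\chi_\gamma|=O(e^{cT})\quad\text{for some }c.\tag{6}$$

*Proof.* By (1), the map $G\times_L\Omega\to G$, $(g,x)\mapsto gxg^{-1}$, is injective. Its Jacobian $\Delta(x)=|\det(1-x|\mathfrak n\oplus\bar{\mathfrak n})|$ is nonzero, so it is an open embedding.

Fix $\beta\in C_c^\infty(G)$ with $\int\beta=1$. For $\psi\in C_c^\infty(\Omega)$, define $\Psi\in C_c^\infty(G)$ by
$$\Psi(gxg^{-1})=\int_L\beta(gy)\,\psi(y^{-1}xy)\,dy\qquad(x\in\Omega),$$
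and by zero off the image. Fubini's theorem gives, for $\gamma\in\Gamma\cap\Omega$ and $\pi\in\hat G$,
$$\int_{\Gamma_\gamma\backslash G}\Psi(g^{-1}\gamma g)\,dg=\int_{\Gamma_\gamma\backslash L}\psi(y^{-1}\gamma y)\,dy,\qquad
\operatorname{tr}\pi(\Psi)=\int_\Omega\psi\,\Theta_\pi\,\Delta\,dx.\tag{7}$$

Choose $\varepsilon$ so small that $\varphi(t)f_\varepsilon(m)$ is supported in $\Omega$, and take
$$\psi(a_tm)=\frac{\varphi(t)f_\varepsilon(m)}{\det(1-a_tm|\mathfrak n)} .$$
By (7) and Proposition 3, the geometric side of (A) is the right side of (4).

On $\Omega$, the determinant $\det(1-x|\mathfrak n)$ is positive. The sign of $\det(1-a_tm|\bar{\mathfrak n})$ is $(-1)^{\dim N}o(m)$, where $o(m)=\operatorname{sgn}\det(m|\mathfrak n)$. So (7) and (B) give
$$\operatorname{tr}\pi(\Psi)=\sum_q(-1)^{q+\dim N}\iint\varphi(t)f_\varepsilon(m)\,o(m)\,\Theta_{H^q(\mathfrak n,\pi_K)}(a_tm)\,dm\,dt .$$
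By Lemma 2(a), a composition factor $\xi\otimes e^{zt}$ contributes $\tilde\varphi(z)\operatorname{ind}(\xi\otimes o)$ to the double integral.

The twist by $o$ has no effect. The connected group $K$ preserves the orientation of $\mathfrak g/\mathfrak k$, which is $\mathfrak a\oplus\mathfrak p_M\oplus\mathfrak n$ as a $K_M$-module. Hence $o|_{K_M}=\wedge^n\mathfrak p_M$. Tensoring with it exchanges $\wedge^p\mathfrak p_M$ and $\wedge^{n-p}\mathfrak p_M$, and $n$ is even.

Thus $\operatorname{tr}\pi(\Psi)=u_\pi(\varphi)$, which proves (4). Applying (A) to $C^j\Psi$ proves (5).

For (6), let $\ell_*>0$ be the length of a shortest closed geodesic in $\Gamma\backslash G/K$. Take $\tau$ trivial and $\psi=\varphi f_\varepsilon$, where $0\le\varphi\le1$ equals $1$ on $[\ell_*,T]$ and is supported in $[\ell_*/2,T+1]$. One $\varepsilon$ works for all $T$. Then $\Psi$ is bounded uniformly in $T$, and its support moves the base point of $G/K$ by at most $T+O(1)$. By (7) and Proposition 3, the sum in (6) is at most
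$$\int_{\Gamma\backslash G}\sum_{\gamma\in\Gamma}|\Psi(g^{-1}\gamma g)|\,dg .$$
This is $O(e^{cT})$, because balls in $G/K$ have at most exponential volume growth. ∎

## 7. Proof of the Theorem

**Convergence.** By (6), the product converges absolutely for $\operatorname{Re}s\gg0$. Expand its logarithm, using Lemma 1(b) and $\sum_j\operatorname{tr}S^j(x)=\det(1-x)^{-1}$. This gives
$$\frac{Z'}{Z}(s)=\sum_{[\gamma]\in\mathcal E'}c_\gamma e^{-s\ell_\gamma}.\tag{8}$$

**The exponents.** Call $(\pi,z)$ *relevant* if $N_\omega(\pi)\mu_\pi(z)\neq0$. Then some $H^q(\mathfrak n,\pi_K)^z$ has a composition factor $\xi$ with $\operatorname{ind}\xi\ne0$. By (B) and Lemma 2(b),
$$(z-\rho)^2=\pi(C)+\rho^2-r\quad\text{for some }r\in\Sigma.\tag{9}$$
The right side is real, so $z-\rho\in\mathbb R\cup i\mathbb R$.

If $z$ is bounded, the same two results bound the infinitesimal character of $\pi$. By (C), $\pi$ then contains one of finitely many $K$-types. On each of the corresponding bundles over the compact manifold $\Gamma\backslash G/K$, the operator $C$ is elliptic and has discrete spectrum. Hence only finitely many relevant pairs have $z$ in a given bounded set.

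**Absolute convergence.** We claim that
$$\sum_{\pi,z}N_\omega(\pi)\,|\mu_\pi(z)\tilde\varphi(z)|<\infty.\tag{10}$$
By (9) and the finiteness just proved, we may restrict to large $|\pi(C)|$. For such $\pi$, equation (9) has at most $2|\Sigma|$ solutions. They have size $O(|\pi(C)|^{1/2})$, and their mutual distances are at least a constant times $|\pi(C)|^{-1/2}$.

Let $\sum_{i<2|\Sigma|}p_iw^i$ be the Lagrange polynomial equal to $1$ at one solution $z$ and to $0$ at the others. Its coefficients are $O(|\pi(C)|^j)$ for a fixed $j$. Since the transform of $-\varphi'$ is $w\tilde\varphi(w)$,
$$\mu_\pi(z)\tilde\varphi(z)=\sum_i(-1)^ip_i\,u_\pi(\varphi^{(i)}).$$
So (10) follows from (5).

Taking $\varphi\ge0$ nonzero in (10) shows that only finitely many relevant $z$ are real and positive. Hence $\operatorname{Re}z$ is bounded above on the relevant pairs.

**Continuation.** Let $\varphi\in C_c^\infty(0,\ell_*)$ and $y\ge0$. Applying (4) to $\varphi(\cdot-y)$ gives
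$$\sum_{[\gamma]}c_\gamma\,\varphi(\ell_\gamma-y)=\sum_z\mu(z)\tilde\varphi(z)e^{zy}.$$
Multiply by $e^{-sy}$ with $\operatorname{Re}s\gg0$ and integrate over $y\ge0$. By (6) and (10) we may integrate termwise. With (8), the result is
$$\tilde\varphi(s)\,\frac{Z'}{Z}(s)=\sum_z\frac{\mu(z)\,\tilde\varphi(z)}{s-z}.$$

By (10) and local finiteness, the right side is meromorphic on $\mathbb C$. For any $z_0$ we can choose $\varphi$ with $\tilde\varphi(z_0)\ne0$. Thus $Z'/Z$ extends meromorphically to $\mathbb C$, with at most a simple pole at each $z_0$, of residue $\mu(z_0)\in\mathbb Z$.

It follows that $Z$ extends meromorphically and has order $\mu(z_0)$ at $z_0$. By (9), its zeros and poles lie in $\rho+(\mathbb R\cup i\mathbb R)$. ∎
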